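\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}

\title{Analysis of the Noisy Hopfield Model as a Nearest-Neighbour Decoder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article determines which pattern a noisy Hopfield network of $N$ neurons retrieves from a given cue. For temperatures $T_3<T<1$, where $T_3\approx0.46$, and for small linear load, we prove that the network retrieves the \emph{nearest} stored pattern from every cue that is not almost tied between two patterns. In particular it corrects every set of $(1/4-\delta)N$ errors. No decoder can improve the constant $1/4$, and the radius previously proved for the network was $0.024$. The temperature $T_3$ is sharp. A short noiseless read-out makes the recall exact with up to $(1-o(1))N/(2\log N)$ patterns.
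\end{abstract}

\section{An Overview of Associative Recall}

An associative memory receives a damaged pattern and should return the stored pattern that resembles it most. The Hopfield network \cite{Hop} was designed for this task, but it can also settle in a mixture of several patterns. Before turning to the model, we recall what is known about the damage it can repair.

\subsection{Corrupted Patterns}

Silvestri \cite{Sil} reviews the statistical mechanics of the model and obtains the capacity $N/(2\log N)$ from a signal-to-noise estimate. That article then tests retrieval numerically on audio data, varying the load, the temperature and the fraction of inverted bits. It concludes that recall survives up to some level of corruption, which it does not determine.

For \textbf{random errors}, McEliece, Posner, Rodemich and Venkatesh \cite{MPRV} showed that any error rate below $1/2$ can be corrected at loads of order $N/\log N$. A given pattern is a fixed point up to $N/(2\log N)$ patterns, and this is sharp \cite{Bov}. At small linear load, Newman \cite{New} proved that energy barriers surround the patterns.

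For \textbf{arbitrary errors} much less is known. Koml\'os and Paturi \cite{KP} proved that the noiseless network with fewer than $N/(4\log N)$ patterns corrects every set of $0.024N$ errors. They also proved an approximate version at small linear load. The noiseless radius cannot exceed $N/8$ (see \cite{MV,KP}). The obstruction is the cue obtained by inverting a pattern wherever three other patterns all disagree with it: the signal vanishes on those sites. A nearest-neighbour search, in contrast, corrects almost $N/4$ errors, because two random patterns differ in about $N/2$ places.

\subsection{The Role of Noise}

For finitely many patterns, Amit, Gutfreund and Sompolinsky \cite{AGS} found that the mixture of three patterns loses stability at $T_3\approx0.46$. Their analysis, which is partly numerical, indicates that no mixture is stable at higher temperature. Gayrard \cite{Gay} constructs large families of mixtures at zero temperature. Stability does not determine the basins of attraction, however. A saddle may attract a badly chosen cue, and a trajectory may end in a pattern other than the nearest one. Convergence to the pattern of largest overlap has been reported for a modified dynamics (see \cite{HK}).

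We show that the unmodified network, with Hebb's rule and heat-bath noise, is a nearest-neighbour decoder above $T_3$ and is not one below $T_3$. Noise therefore raises the worst-case radius from at most $1/8$ to the optimal value $1/4$. We use the classical mean-field equation for the overlaps \cite{CR}, and the passage to sums and differences of overlaps, which is familiar for two patterns. The new ingredient is an inequality for sums of random signs, Proposition \ref{prop:key}, which holds for any number of patterns.

\section{Stochastic Neurons}

\subsection{The Network and its Dynamics}

Let $\xi^1,\dots,\xi^P\in\{-1,+1\}^N$ be independent uniform patterns, with $P\ge2$ and load $\alpha=P/N$. Let $X=(\xi_i^\mu)$ be the $N\times P$ matrix of patterns and $\xi_i$ its $i$-th row. The \textbf{Hebbian couplings}, the \textbf{Mattis magnetization} and the \textbf{local fields} are
\[
J=\frac{XX^{\top}}N-\alpha I,\qquad m(\sigma)=\frac{X^{\top}\sigma}{N},\qquad H_i(\sigma)=(J\sigma)_i=\xi_i\cdot m(\sigma)-\alpha\sigma_i .
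\]
At temperature $T=1/\beta$, an updated neuron takes the value $\pm1$ with probability $\frac12(1\pm\tanh\beta H_i)$. We consider two ways of updating:
\begin{itemize}
\item \textbf{Sequential dynamics}: one uniformly chosen neuron is updated, and a step takes time $h=1/N$.
\item \textbf{Parallel dynamics}: all neurons are updated independently, and a step takes time $h=1$.
\end{itemize}
The state at time $t\in h\mathbb N$ is $\sigma(t)$, and $\sigma(0)$ is the \emph{cue}. We write $|\cdot|$ for the Euclidean norm and $e_\mu$ for the coordinate vectors. For $T<1$, the positive solution of $m=\tanh\beta m$ is denoted by $m_*$.

\subsection{The Critical Temperature}

Put
\[
\phi(x)=\frac1{\cosh^2x},\qquad G(x)=\frac{\tanh3x+\tanh x}{4x}.
\]
For $x>0$, the difference $G-\phi$ has the sign of $\frac12(\sinh5x+\sinh3x)-4x\cosh3x$. The Taylor series of this function starts with a negative multiple of $x^3$, and its later nonzero coefficients are positive. So there is a unique $x_*>0$ with $G(x_*)=\phi(x_*)$, and $G(x)>\phi(x)$ exactly when $x>x_*$.

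\begin{definition}
The critical temperature is $T_3=\phi(x_*)=G(x_*)$.
\end{definition}

This is the temperature found in \cite{AGS}. Since $G(0.9)<0.48<\phi(0.9)$ and $0.4594<\phi(0.94)<0.4595<G(0.94)$, we have
\begin{equation}\label{eq:T3}
0.9<x_*<0.94,\qquad T_3>0.459,\qquad 1/T_3<2.18 .
\end{equation}

\subsection{Retrieval Theorems}

All statements hold for both dynamics and for all sufficiently large $N$. We say that $\sigma$ \emph{favours $\mu$ with margin $\delta$} if
\[
|m_\mu(\sigma)|\ge\max_{\nu\ne\mu}|m_\nu(\sigma)|+\delta .
\]
This means that one of $\pm\xi^\mu$ is closer to $\sigma$ than every other signed pattern, by at least $\delta N/2$ bits. The cue may depend on the patterns in any way.

\begin{theorem}\label{thm:main}
Let $T_3<T<1$ and $\delta,\varepsilon>0$. There are $\alpha_0,c,t_0>0$ such that, for $P\le\alpha_0N$, the patterns have the following property with probability at least $1-e^{-cN}$. For every $\mu$ and every cue $\sigma$ that favours $\mu$ with margin $\delta$, the dynamics satisfies
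\[
\bigl|m(\sigma(t))-\sgn(m_\mu(\sigma))\,m_*e_\mu\bigr|\le\varepsilon\qquad\text{for all } t_0\le t\le e^{c\sqrt N},
\]
with probability at least $1-e^{-c\sqrt N}$.
\end{theorem}

\begin{corollary}\label{cor:radius}
The same conclusion holds for every $\mu$ and every cue that differs from $\xi^\mu$ in at most $(1/4-\delta)N$ places.
\end{corollary}

\begin{proof}
By Hoeffding's inequality, $|\xi^\mu\cdot\xi^\nu|\le\delta N$ for all $\mu\neq\nu$, except with probability $P^2e^{-\delta^2N/2}$. The cue then has $m_\mu\ge\frac12+2\delta$ and $|m_\nu|\le\frac12-\delta$ for $\nu\ne\mu$.
\end{proof}

No decoder can replace $1/4$ by a larger constant. Indeed, a cue halfway between $\xi^1$ and $\xi^2$ is within $N/4+o(N)$ of both, and at least one of them is returned with probability at most $1/2$. The next theorem shows that $T_3$ cannot be lowered either.

\begin{theorem}\label{thm:below}
Let $0<T<T_3$, let $x$ solve $G(x)=T$, and put $\bar m=Tx\,(e_1+e_2+e_3)$. There is $\delta>0$ such that, for every $\varepsilon>0$, the following holds with suitable $\alpha_0,c,t_0>0$. If $3\le P\le\alpha_0N$, then with probability at least $1-e^{-cN}$ there is a cue within $(1/4-\delta)N$ bits of $\xi^1$ from which
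\[
|m(\sigma(t))-\bar m|\le\varepsilon\qquad\text{for all } t_0\le t\le e^{c\sqrt N},
\]
with probability at least $1-e^{-c\sqrt N}$.
\end{theorem}

Finally, the thermal errors can be removed. A \emph{noiseless step} replaces every $\sigma_i$ by $\sgn H_i(\sigma)$, with ties broken arbitrarily.

\begin{theorem}\label{thm:exact}
Let $T_3<T<1$, $\delta>0$ and $0<\vartheta<1$. There are $t_0,c>0$ with the following property. Run the dynamics for time $t_0$ and then make $\lceil\log N\rceil$ noiseless steps. Fix $\mu$ and let $P\le(1-\vartheta)N/(2\log N)$. Then, with probability tending to one over the patterns, every cue $\sigma$ that favours $\mu$ with margin $\delta$ is sent exactly to $\sgn(m_\mu(\sigma))\,\xi^\mu$, with probability at least $1-e^{-c\sqrt N}$. If $P\le(1-\vartheta)N/(4\log N)$, this holds for all $\mu$ at once.
\end{theorem}

As in Corollary \ref{cor:radius}, this covers every set of $(1/4-\delta)N$ errors. The optimal radius is thus reached at the full capacity.

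\section{Competition between Two Patterns}

When two patterns compete, the others act on them as noise. In this section we study that noise on its own.

\subsection{The Gain Function}

Let $\zeta_1,\zeta_2,\dots$ be independent uniform signs and $V$ an independent standard Gaussian variable. We consider variables of the form
\begin{equation}\label{eq:Z}
Z=\sum_jc_j\zeta_j+sV,\qquad c_j\ge0,\quad s\geq 0,\quad\sum_jc_j^2<\infty .
\end{equation}

\begin{definition}
Let $g(u)=\E\tanh(u+Z)$. The \textbf{gain} of $Z$ is the even function $\gamma(u)=g(u)/u$, with $\gamma(0)=\E\phi(Z)$.
\end{definition}

By the symmetry of $Z$,
\begin{equation}\label{eq:cauchy}
g(u)=\E\,\frac{\tanh(u+Z)+\tanh(u-Z)}2=\E\,\frac{\sinh2u}{\cosh2u+\cosh2Z}.
\end{equation}

\begin{lemma}\label{lem:jensen}
Let $0\le d<p$, and suppose that $T:=\gamma(p)>T_3$. If $d\ge1.44$ or $p\ge2x_*$, then $\gamma(d)>T$.
\end{lemma}

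\begin{proof}
Put $\beta=1/T$ and $\psi(u)=\beta\sinh(2u)/u-\cosh2u$. By \eqref{eq:cauchy}, the variable $Y=1/(\cosh2p+\cosh2Z)$ has mean $1/(\cosh2p+\psi(p))$. With $D=\cosh2p-\cosh2d$ we have $1/(\cosh2d+\cosh2Z)=Y/(1-DY)$, which is convex in $Y$. Jensen's inequality gives
\[
\gamma(d)\ge\frac{\sinh(2d)/d}{\cosh2d+\psi(p)},\qquad\text{whereas}\qquad T=\frac{\sinh(2d)/d}{\cosh2d+\psi(d)} .
\]
So it is enough to prove that $\psi(d)>\psi(p)$. Since $2\beta<5$, the series
\[
\psi(u)=\sum_{k\ge0}\Bigl(\frac{2\beta}{2k+1}-1\Bigr)\frac{(2u)^{2k}}{(2k)!}
\]
is strictly concave as a function of $u^2$. The derivative $\psi'(u)$ has the sign of $\beta(2u\coth2u-1)-2u^2$. At $u=1.44$ this is less than $2.18\cdot1.9-4.147<0$. Hence $\psi$ is strictly decreasing on $[1.44,\infty)$, which settles the case $d\ge1.44$.

Next, $\psi(2x_*)-\psi(0)$ is strictly increasing in $\beta$. It vanishes at $\beta=1/T_3$, where both terms equal $\cosh2x_*$. For $p\ge2x_*$ we therefore have $\psi(p)\le\psi(2x_*)<\psi(0)$, and concavity gives $\psi(d)>\psi(p)$.
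\end{proof}

\subsection{Fourier Representation}

Write $\sinc y=(\sin y)/y$ and
\[
K(t)=\frac{t}{\sinh(\pi t/2)},\qquad \chi(t)=\E\cos tZ=e^{-s^2t^2/2}\prod_j\cos c_jt .
\]
The classical formula $\phi(z)=\int_0^\infty K(t)\cos(tz)\,dt$ gives $\int_0^\infty K=1$ and
\begin{equation}\label{eq:fourier}
\gamma(u)=\int_0^\infty K(t)\chi(t)\sinc(ut)\,dt .
\end{equation}
For $0\le d<p$, the difference $\gamma(d)-\gamma(p)$ thus has the sign of
\begin{equation}\label{eq:omega}
\int_0^\infty K\chi\,\omega\,dt,\qquad\text{where}\quad\omega(t)=\frac{\sinc(dt)-\sinc(pt)}{1-d^2/p^2}.
\end{equation}

\begin{lemma}\label{lem:omega}
The function $\omega$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $|\omega(t)|\le p^2t^2/6$ for all $t\ge0$;
\item $\omega(t)\ge\frac{p^2t^2}6\bigl(1-\frac{p^2t^2}{20}\bigr)^2$ if $pt\le4$;
\item $|\omega(t)|\le1.3$ if $pt\ge\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
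Let $j(y)=3(\sinc y-\cos y)/y^2=\frac32\int_0^1(1-x^2)\cos(xy)\,dx$. Differentiating $\sinc(ut)$ in $u$, we find
\[
\omega(t)=\frac{p^2t^2}6\int_d^pj(ut)\,\frac{2u\,du}{p^2-d^2}=\frac1{1-d^2/p^2}\int_d^p\frac{\sinc(ut)-\cos(ut)}u\,du .
\]
The first integral is an average and $|j|\le1$, so (i) holds. For $0\le y\le4$, the alternating Taylor series gives
\[
j(y)\ge1-\frac{y^2}{10}+\frac{y^4}{280}-\frac{y^6}{15120}\ge\Bigl(1-\frac{y^2}{20}\Bigr)^2,
\]
which proves (ii).

For (iii) put $r=d/p$, and suppose first that $r\le1/2$. Then $|\sinc(dt)|\le1-r^2$. This follows from $0\le\sinc x\le1-x^2/\pi^2$ when $x=dt\le\pi$, and from $|\sinc x|\le1/\pi$ otherwise. Also $|\sinc(pt)|\le0.22$, so $|\omega|\le1+0.22\cdot\frac43<1.3$. If $r>1/2$, then $ut\ge\pi/2$ in the second integral, and $|\sinc(ut)-\cos(ut)|\le\sqrt{1+4/\pi^2}<1.19$. Hence $|\omega|\le1.19\log(1/r)/(1-r^2)\le1.19\cdot\frac43\log2<1.3$.
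\end{proof}

\subsection{The Comparison Inequality}

We can now state the estimate on which the article rests. In the application, $a$ and $b$ are the fields of the two leading patterns.

\begin{proposition}\label{prop:key}
Let $0<b\le a$, and let $Z$ be as in \eqref{eq:Z} with all $c_j\le b$. If $\gamma(a+b)>T_3$, then
\[
\gamma(a-b)>\gamma(a+b).
\]
\end{proposition}

The constant is sharp: for $a=b=x_*$ and $Z=x_*\zeta_1$, both sides equal $T_3$. The proof uses two further lemmas, whose calculations are in Appendices A and B. In both, $c$ is the largest of the $c_j$, or $0$ if there are none.

\begin{lemma}\label{lem:large}
Suppose that $c\ge2/3$, $2c\le p<2x_*$, $0\le d\le p-2c$ and $\gamma(p)>T_3$. Then $\gamma(d)>\gamma(p)$.
\end{lemma}

\begin{lemma}\label{lem:small}
Suppose that $0\le d<p\le1.44$, $c\le\min(p/2,\,2/3)$ and $\gamma(p)>T_3$. Then $\gamma(d)>\gamma(p)$.
\end{lemma}

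\begin{proof}[Proof of Proposition \ref{prop:key}]
Put $p=a+b$ and $d=a-b$, so that $d<p$ and $d\le p-2c$. By Lemma \ref{lem:jensen} we may assume that $p<2x_*$ and $d<1.44$. If $c\ge2/3$, Lemma \ref{lem:large} applies. If $c<2/3$ and $p\le1.44$, Lemma \ref{lem:small} applies. If $c<2/3$ and $p>1.44$, Lemma \ref{lem:jensen} gives $\gamma(1.44)>\gamma(p)$, and Lemma \ref{lem:small} then gives $\gamma(d)>\gamma(1.44)$.
\end{proof}

\section{Hopfield Model}

Let us return to the network. We first solve its mean-field dynamics, with bounds that do not depend on $P$, and then compare the network with it.

\subsection{Solution of the Mean-field Dynamics}

For $m\in\mathbb R^P$ and $\zeta=(\zeta_1,\dots,\zeta_P)$, put $F(m)=\E[\zeta\tanh(\beta\,\zeta\cdot m)]$. The \textbf{mean-field orbit} with step $h\in(0,1]$ is
\begin{equation}\label{eq:mf}
m^{k+1}=m^k+h\bigl(F(m^k)-m^k\bigr).
\end{equation}
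Bessel's inequality gives $|F|\le1$, so the ball $|m|\le2$ is invariant. The Jacobian is $DF(m)=\beta\,\E[\zeta\zeta^{\top}\phi(\beta\,\zeta\cdot m)]$. Using $|\phi'|\le1$ and $\E(u\cdot\zeta)^4\le3|u|^4$, we get
\begin{equation}\label{eq:DF}
0\preceq DF(m)\preceq\beta I,\qquad\|DF(m)-DF(m')\|\le\sqrt3\,\beta^2|m-m'| .
\end{equation}
Consequently, if $F(\bar m)=\bar m$ and $\|DF(\bar m)\|<1$, there is a ball around $\bar m$ in which each step multiplies the distance to $\bar m$ by at most $1-\kappa h$. The radius and $\kappa>0$ depend only on $\beta$ and $\|DF(\bar m)\|$. We call this the \emph{contraction ball} of $\bar m$. For $T<1$ the point $m_*e_1$ has one, since $DF(m_*e_1)=\beta(1-m_*^2)I$ and $\beta(1-m_*^2)<1$.

\begin{proposition}\label{prop:mf}
Let $T_3<T<1$ and $\delta,\varepsilon>0$. There is $t_0$, independent of $P$ and $h$, with the following property. If $|m^0|\le2$ and $m^0_1\ge\max_{\nu\ne1}|m^0_\nu|+\delta$, then $|m^k-m_*e_1|\le\varepsilon$ whenever $kh\ge t_0$.
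\end{proposition}

\begin{proof}
The map $F$ commutes with permutations and sign changes of the coordinates. So we may assume that $m^0$ is \emph{ordered}, meaning that $m_1\ge m_2\ge\dots\ge m_P\ge0$.

\smallskip\noindent\emph{Step 1: the order is preserved.}
Let $\gamma_{\mu\nu}$ be the gain of $\beta\sum_{\lambda\ne\mu,\nu}m_\lambda\zeta_\lambda$. Conditioning on $\zeta_\mu$ and $\zeta_\nu$ gives
\begin{equation}\label{eq:pair}
F_\mu(m)\pm F_\nu(m)=\beta\,\gamma_{\mu\nu}\bigl(\beta(m_\mu\pm m_\nu)\bigr)\,(m_\mu\pm m_\nu).
\end{equation}
In the same way, $F_\mu(m)$ equals $\beta m_\mu$ times a gain evaluated at $\beta m_\mu$. For $|m|\le2$, Chebyshev's inequality shows that all these gains are at least $\gamma_0:=\frac34\phi(8\beta)$. Each step therefore multiplies $m_\mu$ and $m_\mu\pm m_\nu$ by factors of at least $1-h+h\gamma_0\ge\gamma_0^h$. In particular the orbit stays ordered.

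\smallskip\noindent\emph{Step 2: $m^k_1$ stays above a constant $a_1>0$.}
From $y\tanh y\ge y^2-y^4/3$ we get $m\cdot F(m)\ge\beta|m|^2(1-\beta^2|m|^2)$. Since $\beta>1$, there is $r_0>0$ such that a step from $|m|\le r_0$ does not decrease $|m|$. With Step 1, this gives $|m^k|\ge\gamma_0\min(r_0,\delta)$ for all $k$.

Now suppose that $m$ is ordered, $|m|\le2$ and $m_1\le a_0$, where $a_0\le1$ will be chosen below. Take $\nu$ with $0<m_\nu<m_1$, and apply \eqref{eq:omega} to $\gamma_{1\nu}$ with $d=\beta(m_1-m_\nu)$ and $p=\beta(m_1+m_\nu)$. Put $\theta=\pi/(2\beta a_0)$. On $[0,\theta]$ we have $\chi\ge0$ and $pt\le\pi$, so $\omega\ge p^2t^2/24$ by Lemma \ref{lem:omega}(ii). On $[0,1/(2\beta)]$ we also have $\chi\ge1-2\beta^2t^2\ge1/2$. With Lemma \ref{lem:omega}(i),
\[
\frac1{p^2}\int_0^\infty K\chi\,\omega\,dt\ge\frac1{48}\int_0^{1/(2\beta)}t^2K\,dt-\frac16\int_\theta^\infty t^2K\,dt .
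\]
We fix $a_0=a_0(\beta)$ so small that the right side is positive. Then $\gamma_{1\nu}(d)>\gamma_{1\nu}(p)$, which by \eqref{eq:pair} means $F_1/m_1>F_\nu/m_\nu$.

So a step from $m_1\le a_0$ does not decrease $m_1/|m|$. A step from $m_1>a_0$ ends with $m_1/|m|\ge\gamma_0a_0/2$. Hence $m_1^k/|m^k|\ge\frac12\min(\delta,\gamma_0a_0)$ for all $k$, and the claim follows.

\smallskip\noindent\emph{Step 3: the leading gap grows wherever the orbit is slow.}
Let $r$ be the radius of the contraction ball of $m_*e_1$. We claim that there is $\eta>0$, independent of $P$, such that
\begin{equation}\label{eq:slow}
\beta\,\gamma_{12}\bigl(\beta(m_1-m_2)\bigr)\ge1+\eta
\end{equation}
for every ordered $m$ with $|m|\le2$, $m_1\ge a_1$, $|F(m)-m|\le\eta$ and $|m-m_*e_1|\ge r$.

Otherwise, take counterexamples $m^{(n)}$ with $\eta=1/n$, padded with zeros. Along a subsequence, $\beta m^{(n)}_\mu\to x_\mu$ for every $\mu$, and $\beta^2|m^{(n)}|^2\to\sum_\mu x_\mu^2+s^2$ for some $s\ge0$. Ordered vectors satisfy $m^{(n)}_\mu\le2/\sqrt\mu$. Taking characteristic functions, we see that $\beta\sum_{\mu\ge3}m^{(n)}_\mu\zeta_\mu$ converges in law to
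\[
Z=\sum_{\mu\ge3}x_\mu\zeta_\mu+sV .
\]
By \eqref{eq:fourier}, the gains converge locally uniformly to the gain $\gamma$ of $Z$. Put $a=x_1>0$ and $b=x_2$. Equation \eqref{eq:pair} and the failure of \eqref{eq:slow} give
\[
\gamma(a+b)=T,\qquad\gamma(a-b)\le T .
\]
Proposition \ref{prop:key} forces $b=0$. Hence $Z=sV$ and $g(a)=Ta$.

If $s=0$, then $a=\beta m_*$ and $|m^{(n)}-m_*e_1|\to0$, which is excluded. If $s>0$, we pass to the limit in $m^{(n)}\cdot(F(m^{(n)})-m^{(n)})\to0$, which is allowed because the second moments are bounded. Gaussian integration by parts gives
\[
T(a^2+s^2)=\E\bigl[(a\zeta_1+sV)\tanh(a\zeta_1+sV)\bigr]=a\,g(a)+s^2g'(a).
\]
So $g'(a)=T=g(a)/a$. But $g'$ is the convolution of $\phi$ with a centred Gaussian density, and is therefore strictly decreasing on $[0,\infty)$. This contradiction proves the claim.

\smallskip\noindent\emph{Step 4: the orbit is slow most of the time.}
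Consider the \textbf{free energy}
\[
f(m)=\tfrac12|m|^2-T\,\E\log\cosh(\beta\,\zeta\cdot m).
\]
We have $\nabla f=m-F$ and $\nabla^2f\preceq I$, so a step lowers $f$ by at least $\frac h2|F(m)-m|^2$. Also $-\frac12\le f\le2$ on the ball $|m|\le2$. Hence at most $5/(h\eta^2)$ steps have $|F(m)-m|>\eta$.

Each of these steps multiplies $m_1-m_2$ by at least $\gamma_0^h$. By \eqref{eq:pair} and \eqref{eq:slow}, every other step outside the contraction ball multiplies it by at least $1+h\eta\ge(1+\eta)^h$. If the orbit stays outside that ball for $k$ steps, then
\[
2\ge m^k_1-m^k_2\ge\delta\,\gamma_0^{5/\eta^2}(1+\eta)^{kh-5/\eta^2}.
\]
This bounds $kh$ independently of $P$ and $h$. Once inside the ball, the orbit converges at a rate that is also independent of $P$ and $h$.
\end{proof}

\subsection{Networks of Finite Size}

We use the following standard bound \cite[Theorem 4.6.1]{Ver}. An $n\times P$ matrix $A$ of independent uniform signs satisfies, for an absolute constant $C$ and every $u\ge0$,
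\begin{equation}\label{eq:norm}
\Prob\bigl(\|A\|>\sqrt n+C(\sqrt P+u)\bigr)\le2e^{-u^2}.
\end{equation}
We also use Freedman's inequality \cite{Fre}. A martingale started at $0$, with increments bounded by $R$ and total conditional variance at most $v$, reaches the level $x>0$ with probability at most $\exp(-x^2/(2v+2Rx))$.

\begin{proposition}\label{prop:finite}
Let $T,\varepsilon>0$ and $t\ge1$. There are $\alpha_0,c>0$ such that, for $P\le\alpha_0N$, the following holds with probability at least $1-e^{-cN}$. We have $\|X\|\le2\sqrt N$, and for every cue $\sigma$ the orbit \eqref{eq:mf} with $m^0=m(\sigma)$ satisfies
\[
\Prob\Bigl(\max_{kh\le t}|m(\sigma(kh))-m^k|>\varepsilon\Bigr)\le e^{-c\sqrt N}.
\]
\end{proposition}

\begin{proof}
The bound on $\|X\|$ follows from \eqref{eq:norm}, and it gives $|m(\sigma)|\le2$ for every $\sigma$. Fix a small $\rho\in(0,1)$.

\smallskip\noindent\emph{The drift.}
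The map $F_N(m)=\frac1N\sum_i\xi_i\tanh(\beta\,\xi_i\cdot m)$ is $4\beta$-Lipschitz when $\|X\|\le2\sqrt N$. For fixed $m$ and a fixed unit vector $u$, the terms of $u\cdot F_N(m)$ are independent and are dominated by the sub-Gaussian variables $|u\cdot\xi_i|$. Hence $|u\cdot(F_N(m)-F(m))|\le\rho$, except with probability $2e^{-c'\rho^2N}$.

Take a union bound over a $\frac12$-net of the unit sphere and a $\frac\rho{5\beta}$-net of the ball $|m|\le2$. There are at most $5^P(1+20\beta/\rho)^P$ pairs. For small $\alpha_0$ we obtain $\sup_{|m|\le2}|F_N-F|\le3\rho$, with exponentially small probability of failure.

The vector $\bar F(\sigma)=\frac1N\sum_i\xi_i\tanh\beta H_i(\sigma)$ differs from $F_N(m(\sigma))$ by at most $2\beta\alpha$. So, for small $\alpha_0$,
\[
|\bar F(\sigma)-F(m(\sigma))|\le4\rho\qquad\text{for all }\sigma .
\]

\smallskip\noindent\emph{The noise.}
Fix such patterns. In both dynamics, a step from $\sigma$ changes $m$ by $h(\bar F(\sigma)-m(\sigma))$ plus a martingale difference $\Delta_k$. Put $M_k=\sum_{l<k}\Delta_l$. We show that $\max_{kh\le t}|M_k|\le\rho$, except with probability $e^{-c\sqrt N}$.

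In the parallel case, $u\cdot\Delta_k$ is a sum of independent centred terms with ranges $2|u\cdot\xi_i|/N$. For a unit vector $u$, the squares of these ranges add up to at most $16/N$. Hoeffding's inequality and a $\frac12$-net give $|\Delta_k|\le\rho/t$, except with probability $2\cdot5^Pe^{-\rho^2N/(32t^2)}$. This is enough when $\alpha_0$ is small.

In the sequential case, $|\Delta_k|\le4\sqrt P/N$, and $u\cdot\Delta_k$ has conditional variance at most $16|u|^2/N^2$. For $k\le tN$ and $16t\alpha_0\le\rho^2/2$ we therefore have
\[
|M_k|^2\le2\sum_{l<k}M_l\cdot\Delta_l+\frac{\rho^2}2 .
\]
Stop when $|M_k|$ first exceeds $\rho$. The first term on the right is then a martingale with increments at most $8/\sqrt N$ and total conditional variance at most $64t/N$. By Freedman's inequality, it reaches $\rho^2/2$ with probability at most $e^{-c\sqrt N}$.

\smallskip\noindent\emph{Comparison.}
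The errors $E_k=|m(\sigma(kh))-m^k|$ now satisfy $E_k\le(1+4t)\rho+(1+\beta)h\sum_{l<k}E_l$. Hence $E_k\le(1+4t)\rho\,e^{(1+\beta)t}$, which is at most $\varepsilon$ for small $\rho$.
\end{proof}

\section{Pattern Retrieval}

\subsection{Above the Critical Temperature}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\delta,\varepsilon\le m_*/3$ and, by symmetry, that $m_\mu(\sigma)>0$. Let $t_0$ be a positive integer given by Proposition \ref{prop:mf} with accuracy $\varepsilon/2$. Apply Proposition \ref{prop:finite} with accuracy $\varepsilon/2$ and horizon $2t_0$. Except with probability $e^{-c\sqrt N}$, the magnetization is within $\varepsilon$ of $m_*e_\mu$ throughout $[t_0,2t_0]$.

On this event the state at time $t_0$ again favours $\mu$ with margin $\delta$. Since Proposition \ref{prop:finite} covers every starting state, we can restart at the times $t_0,2t_0,3t_0,\dots$ by the Markov property. A union bound over $e^{c\sqrt N/2}$ restarts proves the theorem, with a smaller $c$.
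\end{proof}

\subsection{Below the Critical Temperature}

\begin{proof}[Proof of Theorem \ref{thm:below}]
The function $G$ decreases from $1$ to $0$, so $x$ exists and $x>x_*$. Put $\mathbf 1=e_1+e_2+e_3$. Then
\[
F(y\mathbf 1)=\tfrac14(\tanh3\beta y+\tanh\beta y)\,\mathbf 1,
\]
so $\bar m=Tx\mathbf 1$ is a fixed point. Since $|\beta\,\zeta\cdot\bar m|\ge x$ for every $\zeta$,
\[
\|DF(\bar m)\|\le\beta\phi(x)=\phi(x)/G(x)<1 .
\]
Thus $\bar m$ has a contraction ball, of some radius $r$.

The scalar map $y\mapsto\frac14(\tanh3\beta y+\tanh\beta y)$ is increasing and concave for $y>0$, and its slope at the fixed point $Tx<\frac12$ is less than one. So the orbit from $\frac12\mathbf 1$ is within $r/2$ of $\bar m$ at some integer time $t'$ that is independent of $P$ and $h$. By \eqref{eq:DF}, the distance between two orbits grows by at most $e^{\beta t'}$ in this time. Choose $\delta\in(0,1/16)$ with $8\sqrt\delta\,e^{\beta t'}\le r/2$. Then all orbits that start within $8\sqrt\delta$ of $\frac12\mathbf 1$ converge to $\bar m$, uniformly in $P$ and $h$.

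Let $\sigma'=\sgn(\xi^1+\xi^2+\xi^3)$. Its magnetization has mean $\frac12\mathbf 1$. The net argument of Proposition \ref{prop:finite} gives $|m(\sigma')-\frac12\mathbf 1|\le\delta$, with exponentially small probability of failure. Then $\sigma'$ differs from $\xi^1$ in $(\frac14\pm\frac\delta2)N$ places. Correct $\lceil2\delta N\rceil$ of them, and call the result $\sigma$. This cue is within $(\frac14-\delta)N$ bits of $\xi^1$. Since $\|X\|\le2\sqrt N$, it also satisfies $|m(\sigma)-\frac12\mathbf 1|\le\delta+4\sqrt{3\delta}\le8\sqrt\delta$.

We may assume that $\varepsilon\le r$. The restart argument used for Theorem \ref{thm:main} then finishes the proof.
\end{proof}

\subsection{Signal-to-noise Analysis and Exact Recall}

The last proof combines the usual signal-to-noise estimate with an error-reduction argument in the style of \cite{KP}.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
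Choose $\eta\in(0,\frac12)$ with $(1-2\eta)^2>1-\vartheta$. The quantity $N\xi_i^\mu H_i(\xi^\mu)$ equals $N-1$ plus a sum of $(N-1)(P-1)$ independent signs. Hence
\[
\Prob\bigl(\xi_i^\mu H_i(\xi^\mu)<\eta\bigr)\le\exp\bigl(-(1-2\eta)^2N/(2P)\bigr).
\]
This is $o(N^{-1})$ under the first load condition and $o(N^{-2})$ under the second. So we may assume that $\xi_i^\mu H_i(\xi^\mu)\ge\eta$ for all $i$, either for the given $\mu$ or for all $\mu$.

Let $X_A$ consist of the rows of $X$ indexed by $A$. Apply \eqref{eq:norm} with $u^2=2\rho N\log(e/\rho)$ to the at most $(e/\rho)^{\rho N}$ sets of size $\lfloor\rho N\rfloor$. For a small enough $\rho=\rho(\eta)$, with probability tending to one, we get $\|X_A\|^2\le\eta N/8$ for all $|A|\le\rho N$. Since $\alpha\to0$, every block $J_{BA}$ with $|A|,|B|\le\rho N$ then has norm at most $\eta/4$.

We may assume that the cue has $m_\mu>0$. By Theorem \ref{thm:main}, the state at time $t_0$ has $|m-m_*e_\mu|\le\varepsilon:=m_*\sqrt\rho/4$, except with probability $e^{-c\sqrt N}$. A site can be wrong after the first noiseless step only if $|\xi_i\cdot(m-m_*e_\mu)|\ge m_*-\alpha\ge m_*/2$. Since $\|X\|\le2\sqrt N$, there are at most $16\varepsilon^2N/m_*^2=\rho N$ such sites.

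Now let a state $\sigma$ differ from $\xi^\mu$ on a set $A$ with $|A|\le\rho N$. Let $B$ be any set of at most $\rho N$ sites with $\xi_i^\mu H_i(\sigma)\le0$. Then
\[
\eta^2|B|\le\bigl|J_{BA}(\sigma-\xi^\mu)_A\bigr|^2\le\eta^2|A|/4 .
\]
So there are at most $|A|/4$ such sites in all. Each further step divides the number of errors by at least four, and none remain after $\lceil\log N\rceil$ steps.
\end{proof}

\section{Conclusion}

For $T_3<T<1$ and small linear load, the basins of the stored patterns are their nearest-neighbour cells, up to an arbitrarily thin layer of near ties. The network then corrects as many worst-case errors as any decoder can. Below $T_3$ this fails, because the mixture of three patterns captures cues at distance less than $N/4$ from a pattern. A period of noisy dynamics followed by a noiseless read-out gives exact recall at both the optimal radius and the capacity $N/(2\log N)$.

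The results have some limits. The load $\alpha_0$ and the time $t_0$ come from a compactness argument and are not explicit. We have not treated the single temperature $T=T_3$, nor found the radius below it. Finally, the theorems concern independent patterns and heat-bath updates. They do not cover the correlated audio patterns or the Metropolis updates used in the experiments of \cite{Sil}.

\section*{Appendix A: Noise with a Large Coefficient}

Here we prove Lemma \ref{lem:large}. Put $T=\gamma(p)$ and $\ell=p-2c$, and note that $2/3\le c<x_*$. Write $Z=c\zeta_1+W$, where $W$ is symmetric and independent of $\zeta_1$.

\medskip\noindent\emph{Step 1: from $p$ to $2c$.}
We have $g'(u)=\frac14\E\sum\phi(W\pm u\pm c)$, where the sum has four terms. For $u\ge2c$, the four arguments are at least $4/3$ apart. By moving them towards the origin, we can place them on distinct points of a translate of $\frac43\mathbb Z$, and this can only increase the sum. Poisson summation gives
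\[
\sum_{k\in\mathbb Z}\phi\Bigl(z+\frac{4k}3\Bigr)\le\frac32+\frac{3\pi}2\sum_{n\ge1}K\Bigl(\frac{3\pi n}2\Bigr)<\frac32+\frac{3\pi}2\cdot0.0058<1.528 .
\]
So $g'\le0.382$ on $[2c,\infty)$. Hence $g(2c)\ge Tp-0.382\,\ell$, that is,
\begin{equation}\label{eq:A1}
\gamma(2c)\ge T+\frac{(T-0.382)\,\ell}{2c}.
\end{equation}

\medskip\noindent\emph{Step 2: from $2c$ to $0$.}
We claim that
\begin{equation}\label{eq:A2}
\phi(c)-\gamma(0)\le\tfrac32\bigl(G(c)-\gamma(2c)\bigr).
\end{equation}
Put $y=\cosh2W\ge1$ and $v(u)=\tanh u/(\cosh2u+y)$. By \eqref{eq:cauchy}, $\tanh u-\E\tanh(u+W)=\E[(y-1)v(u)]$. Therefore
\[
\phi(c)-\gamma(0)=\E[(y-1)v'(c)],\qquad G(c)-\gamma(2c)=\E\Bigl[(y-1)\frac{v(3c)+v(c)}{4c}\Bigr].
\]
It is enough to show that $4c\,v'(c)\le\frac32(v(3c)+v(c))$ for every $y\ge1$. Set
\[
\kappa=\cosh2c>2,\qquad\rho=\frac{2c}{\sinh2c},\qquad R=\frac{\tanh3c}{\tanh c}=\frac{2\kappa+1}{2\kappa-1},\qquad z=\frac{\cosh2c+y}{\cosh6c+y}.
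\]
Divide the inequality by $v(c)$ and use $\cosh6c-\cosh2c=2\sinh4c\,\sinh2c$. It becomes
\[
\rho\Bigl(4+\frac1\kappa\Bigr)-\frac32\le\frac\rho{\kappa z}+\frac32Rz .
\]
The right side is at least $\sqrt{6\rho R/\kappa}$, so it suffices to prove that
\begin{equation}\label{eq:A3}
\sqrt\rho\,\Bigl(4+\frac1\kappa\Bigr)-\frac3{2\sqrt\rho}\le\sqrt{6R/\kappa}.
\end{equation}
The left side increases with $\rho$. Moreover $\rho\le(\kappa+14)/(6\kappa+9)$, because $(14+\cosh x)\sinh x-x(9+6\cosh x)$ has nonnegative Taylor coefficients. With this value of $\rho$, inequality \eqref{eq:A3} is trivial if $28+87\kappa-10\kappa^2\le0$. Otherwise it is equivalent to
\[
(28+87\kappa-10\kappa^2)^2(2\kappa-1)\le72\kappa(\kappa+14)(2\kappa+3)(2\kappa+1).
\]
Write $\kappa=2+q$ with $q>0$. The left side is at most
\[
(162+47q)^2(3+2q)=78732+98172q+37083q^2+4418q^3,
\]
and the right side equals $80640+100656q+42840q^2+6912q^3+288q^4$. This proves \eqref{eq:A2}.

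\medskip\noindent\emph{Step 3: an inequality in one variable.}
We claim that
\begin{equation}\label{eq:A4}
\phi(c)-\tfrac32G(c)+\tfrac12T_3\ge0\qquad\text{for } 2/3\le c\le x_* .
\end{equation}
Multiplied by $4c$, the left side is $n(c)=4c\phi(c)+2cT_3-\frac32(\tanh3c+\tanh c)$. We have $n(x_*)=0$ and $n(2/3)>1.760+0.612-2.321>0$.

On $[2/3,\,0.94]$ we have $0.459<\phi<2/3$, so $\phi''=\phi(4-6\phi)$ lies in $(0,\,0.572)$. It follows that $\phi'(c)\le\phi'(0.94)<-0.675$. Likewise $-\phi'(3c)\le-\phi'(2)<0.137$. Hence
\[
n''(c)=\tfrac{13}2\phi'(c)+4c\phi''(c)-\tfrac{27}2\phi'(3c)<-4.38+2.16+1.85<0 .
\]
So $n$ is concave, and \eqref{eq:A4} follows.

\medskip\noindent\emph{Step 4: from $0$ to $d$.}
Combining \eqref{eq:A1}, \eqref{eq:A2} and \eqref{eq:A4} with $T>T_3$, we obtain
\[
\gamma(0)>T+\frac{3(T-0.382)\,\ell}{4c}\ge T\Bigl(1+\frac{\ell^2}3\Bigr).
\]
The last inequality holds because $c\ell\le2c(0.94-c)<0.365$, while $\frac94(1-0.382/T)>0.377$.

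Finally, $(1+\cosh2d)/(\cosh2d+y)\ge2/(1+y)$ for all $y\ge1$. By \eqref{eq:cauchy}, and since $d\le\ell$,
\[
\gamma(d)\ge\frac{\tanh d}d\,\gamma(0)\ge\frac{\gamma(0)}{1+d^2/3}>T .
\]
This proves Lemma \ref{lem:large}. \qed

\section*{Appendix B: Noise with Small Coefficients}

Here we prove Lemma \ref{lem:small} by showing that the integral in \eqref{eq:omega} is positive. Put
\[
q=\min(p,4/3),\qquad\theta=\frac\pi q,\qquad\theta_0=\frac{3\pi}4\le\theta,\qquad\eta=\Bigl(\frac{\theta_0}\theta\Bigr)^2,\qquad\lambda=0.06,
\]
and define
\[
Q(t)=\int_t^\infty K,\qquad w(t)=\tfrac8{27}\,t^2(1-0.104\,t^2)^2\,\mathbf 1_{\{t\le\theta_0\}} .
\]
On $[0,\theta]$ we have $pt\le1.08\pi<4$. Since $p^2/6\ge\frac8{27}\eta$ and $p^2/20<0.104$, Lemma \ref{lem:omega}(ii) gives $\omega\ge\eta w$ there. On $[\theta,\infty)$ we have $pt\ge\pi$, so $|\omega|\le1.3$.

\medskip\noindent\emph{Step 1: a reflection.}
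Every coefficient satisfies $c_j\theta\le\pi/2$, so $\chi$ is nonnegative and nonincreasing on $[0,\theta]$. There is thus a random variable $\tau\in[0,\theta]$ with $\Prob(\tau\ge t)=\chi(t)$ for $0\le t\le\theta$.

For $\theta\le t\le2\theta$ and $t'=2\theta-t$, we have $c_jt'\le c_jt\le\pi-c_jt'$. Hence $|\cos c_jt|\le\cos c_jt'$ and $|\chi(t)|\le\chi(t')$. It follows that $|\chi(t)|\le\Prob(\tau\ge2\theta-t)$ for all $t\ge\theta$. By \eqref{eq:fourier} and Fubini's theorem,
\begin{equation}\label{eq:B1}
\frac1\eta\int_0^\infty K\chi\,\omega\,dt-\lambda\gamma(p)\ge\E\Bigl[\int_0^\tau K(w-\lambda)\,dt-\Bigl(\frac{1.3}\eta+\lambda\Bigr)Q(2\theta-\tau)\Bigr].
\end{equation}

\medskip\noindent\emph{Step 2: removing the parameters.}
For $0\le x\le\theta_0$ define
\[
\Phi(x)=\int_0^xK(w-\lambda)\,dt-1.36\,Q(2\theta_0-x).
\]
For $t\ge\theta_0$ we have $(\log K)'(t)\le1/t-\pi/2<-1$, so $Q(t+u)\le e^{-u}Q(t)$ for $u\ge0$. Also $1/\eta\le e^{\theta-\theta_0}$. If $\tau\le\theta_0$, the bracket in \eqref{eq:B1} is therefore at least $\Phi(\tau)$. If $\tau>\theta_0$, we use $Q(2\theta-\tau)/\eta\le Q(\theta)/\eta\le Q(\theta_0)$ and $\int_0^\tau K+Q(2\theta-\tau)\le1$. The bracket is then at least
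\begin{equation}\label{eq:B2}
\int_0^{\theta_0}Kw\,dt-1.3\,Q(\theta_0)-\lambda=\Phi(\theta_0).
\end{equation}
Since $\lambda\gamma(p)>0.06\cdot0.459>0.0275$, it remains to prove that
\begin{equation}\label{eq:B3}
\Phi(x)\ge-0.0275\qquad\text{for } 0\le x\le\theta_0 .
\end{equation}
We shall use the bound $Q(t)\le2e^{-\pi t/2}\bigl(\frac{2t}\pi+\frac4{\pi^2}\bigr)/(1-e^{-\pi t})$, which gives
\[
Q(2\theta_0)<0.00416,\qquad Q(2\theta_0-0.8)<0.01242,\qquad Q(\theta_0)<0.0942 .
\]

\medskip\noindent\emph{Step 3: the interval $[0,\,0.8]$.}
Here $\frac2\pi(1-\pi^2t^2/24)\le K(t)\le\frac2\pi$, so $Kw\ge\frac{16}{27\pi}t^2(1-0.62\,t^2)$. Integrating,
\begin{equation}\label{eq:B4}
\int_0^xKw\,dt\ge\frac{16}{81\pi}\,x^3(1-0.372\,x^2)\ge0.0479\,x^3 .
\end{equation}
Since $Q$ is convex, $Q(2\theta_0-x)\le0.00416+0.01033\,x$. Therefore
\[
\Phi(x)\ge0.0479\,x^3-0.0523\,x-0.0057 .
\]
The minimum of this cubic on $x\ge0$ is $-\frac23\cdot0.0523\sqrt{0.0523/0.1437}-0.0057>-0.0268$.

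\medskip\noindent\emph{Step 4: the interval $[0.8,\,\theta_0]$.}
The second derivative
\[
(\log K)''(t)=\frac{(\pi/2)^2}{\sinh^2(\pi t/2)}-\frac1{t^2}
\]
is negative. It is also increasing, by Lazarevi\'c's inequality $\cosh y<(\sinh y/y)^3$. So both $K(x)$ and $K(x)/K(2\theta_0-x)$ are log-concave on $(0,\theta_0]$.

The function $w$ is log-concave, and it exceeds $0.16$ at both ends of $[0.8,\theta_0]$. Hence $w-\lambda$ is positive and log-concave on this interval. So is
\[
L(x)=\frac{(w(x)-\lambda)\,K(x)}{K(2\theta_0-x)} .
\]
The derivative $\Phi'(x)$ has the sign of $L(x)-1.36$, and $L(0.8)>0.1\cdot0.49/0.017>1.36$. So $\Phi$ first increases and then possibly decreases, and its minimum is attained at an endpoint. Step 3 covers the endpoint $0.8$.

For the endpoint $\theta_0$ we use the following lower bounds.
\[
\begin{array}{c|ccccc}
t&0.8&1.2&1.6&2&2.35\\\hline
K(t)&0.495&0.372&0.260&0.173&0.117\\
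w(t)&0.165&0.308&0.408&0.404&0.296\\
K(t)w(t)&0.081&0.114&0.106&0.069&0.034
\end{array}
\]
The integral of a log-concave function over an interval is at least the length times the geometric mean of the endpoint values. Applying this to $Kw$, and using \eqref{eq:B4} on $[0,\,0.8]$, we get
\[
\int_0^{\theta_0}Kw\,dt\ge0.0245+0.4\,(0.0960+0.1099+0.0855)+0.35\cdot0.0484>0.157 .
\]
By \eqref{eq:B2}, $\Phi(\theta_0)>0.157-0.1225-0.06=-0.0255$. This proves \eqref{eq:B3}, and with it Lemma \ref{lem:small}. \qed

\end{document}
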